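\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of increasing stability in the linearized inverse
Schr\"odinger potential problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the increasing stability estimate of Isakov, Lu and Xu
for the linearized inverse Schr\"odinger potential problem. It consists of one
pointwise bound for the Fourier transform of the potential and one frequency
cutoff, valid for all wavenumbers $k>1$ at once, and it lowers the power of $k$
in the estimate by two. The original proof tacitly requires the potential to
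vanish on the boundary. By averaging over plane waves we also remove this
requirement, so that the estimate holds as stated for all $H^1$ potentials.
\end{abstract}

\section{Introduction}\label{se_intro}

This note concerns the determination of the potential $c$ in
\begin{equation}\label{eq_main}
\left\{
\begin{aligned}
-\Delta u-(k^2-c)u&=0 &&\text{in }\Omega\subset\mathbb{R}^n,\quad n\geqslant2,\\
u&=g_0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
at a single wavenumber $k$. The data are the linearization at $c=0$ of the
Dirichlet-to-Neumann (DtN) map $g_0\mapsto\partial_\nu u$.

Complex exponential solutions go back to Faddeev \cite{F1966} and to Calder\'on
\cite{C1980}, who used their products to recover Fourier modes in the linearized
conductivity problem. Sylvester and Uhlmann \cite{SU1987} extended the method to
the nonlinear problem for $n\geqslant3$. At $k=0$ the stability is logarithmic
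\cite{A1988} and in general no better \cite{M2001}. Isakov \cite{I2011} showed
that it improves as $k$ grows, and his argument was simplified in
\cite{INUW2014}. Related estimates are due to Isaev and Novikov \cite{IN2014};
recent work on the stable recovery of low modes includes \cite{KSZ2024,LST2026}.

For the linearized problem, the increasing stability estimate is Theorem 2.1 of
Isakov, Lu and Xu \cite{ILX2020}. With $\epsilon$ the size of the data, their
proof treats $k>-\ln\epsilon$ and $k\leqslant-\ln\epsilon$ separately, with a
different cutoff in each case and up to three frequency zones. It integrates the
growing exponentials over slices of $\Omega$, uses the monotonicity of
$y^{-1}\sinh y$, and estimates the volume of a spherical shell. The version for
power type nonlinearities by Lu, Salo and Xu \cite{LSX2022} bounds the
exponentials by their suprema, but keeps the cases and the zones and has higher
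powers of $k$ and $-\ln\epsilon$. These are the closest arguments known to us.
Both bound the Fourier tail of the zero extension of $c$ by the first derivatives
of $c$ inside $\Omega$, which requires $c$ to vanish on $\partial\Omega$.

In Section \ref{se_sta} we replace the whole proof in \cite{ILX2020} by a few
lines. The exponentials and the use of Plancherel's theorem are those of
\cite{C1980,ILX2020}, and a cutoff that depends on both the energy and the
logarithm of the error already occurs in \cite{IN2014}. The simplification comes
from estimating the exponentials directly on $\partial\Omega$ by interpolation.
This saves enough powers of the frequency for the crudest bound on a single ball
to suffice. Section \ref{se_bdry} treats potentials with nonzero boundary values,
which the earlier proof does not cover. Section \ref{se_con} is a brief
conclusion.

\section{Increasing stability by a single frequency cutoff}\label{se_sta}

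Let $\Omega$ be a bounded Lipschitz domain with $0\in\Omega$, let
$D=2\sup_{x\in\Omega}|x|$, and suppose that $k^2$ is not a Dirichlet eigenvalue
of $-\Delta$ in $\Omega$. The linearization of \eqref{eq_main} is the system
\begin{equation}\label{eq_lin}
\left\{
\begin{aligned}
(\Delta+k^2)u_0&=0 &&\text{in }\Omega,\\ u_0&=g_0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\qquad
\left\{
\begin{aligned}
(\Delta+k^2)u_1&=cu_0 &&\text{in }\Omega,\\ u_1&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
The linearized DtN map is $\Lambda'g_0=\partial_\nu u_1$, and $\epsilon$ denotes
its norm from $H^{1/2}(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$. If
$v\in H^1(\Omega)$ solves $(\Delta+k^2)v=0$, Green's formula gives
$\int_\Omega cu_0v=\langle\Lambda'g_0,v\rangle_{\partial\Omega}$, and hence
\begin{equation}\label{eq_data}
\Big|\int_\Omega c\,u_0v\dd x\Big|\leqslant
\epsilon\,\|u_0\|_{H^{1/2}(\partial\Omega)}\|v\|_{H^{1/2}(\partial\Omega)}.
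\end{equation}
Below $u_0$ is always an exponential, so $cu_0\in L^2(\Omega)$. We extend $c$ by
zero and write $\F[c](\xi)=\int c(x)e^{\ii\xi\cdot x}\dd x$. As usual
$\|c\|_{H^1}^2=\|c\|_{L^2}^2+\|\nabla c\|_{L^2}^2$ and $t_+=\max\{t,0\}$. The
letter $C$ denotes constants that depend only on $\Omega$.

\begin{thm}\label{thm_1}
Assume that $D\leqslant1$, $k>1$, $0<\epsilon<1$ and
$\|c\|_{H^1(\Omega)}\leqslant M_1$, and put $E=-\ln\epsilon$. Then
\begin{equation}\label{eq_general}
\|c\|_{L^2(\Omega)}^2\leqslant C\big(k^{n+4}+E^{n+4}\big)\epsilon^2
+CE^{n+2}\epsilon+\frac{M_1^2}{1+E^2+3k^2}.
\end{equation}
For $c\in H^1_0(\Omega)$ one has the stronger estimate
\begin{equation}\label{eq_zero}
\|c\|_{L^2(\Omega)}^2\leqslant Ck^{n+2}\epsilon^2
+CE^{n+2}\epsilon+\frac{M_1^2}{1+E^2+3k^2}.
\end{equation}
\end{thm}

The estimate of \cite[Theorem 2.1]{ILX2020} is \eqref{eq_general} with the
additional term $CE^{n+2}\epsilon^3$ on the right.

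\begin{proof}[Proof for $c\in H^1_0(\Omega)$]
Let $\zeta\in\mathbb{C}^n$. Since $|x|\leqslant\frac12$ on $\partial\Omega$, the
standard interpolation inequality
$\|g\|_{H^{1/2}(\partial\Omega)}^2\leqslant
C\|g\|_{L^2(\partial\Omega)}\|g\|_{H^1(\partial\Omega)}$ gives
\begin{equation}\label{eq_exp}
\|e^{\ii\zeta\cdot x}\|_{H^{1/2}(\partial\Omega)}^2
\leqslant C(1+|\zeta|)\,e^{|\operatorname{Im}\zeta|}.
\end{equation}
For $\xi\in\mathbb{R}^n$ take a unit vector $\theta\perp\xi$ and let
$\zeta_\pm=\xi/2\pm\sqrt{k^2-|\xi|^2/4}\;\theta$. Then
$\zeta_\pm\cdot\zeta_\pm=k^2$, $\zeta_++\zeta_-=\xi$ and
$|\zeta_\pm|\leqslant k+|\xi|$. So \eqref{eq_data}, with
$u_0=e^{\ii\zeta_+\cdot x}$ and $v=e^{\ii\zeta_-\cdot x}$, yields
\begin{equation}\label{eq_mode}
|\F[c](\xi)|^2\leqslant C\epsilon^2(k+|\xi|)^2\exp\sqrt{(|\xi|^2-4k^2)_+}.
\end{equation}
Choose
\[
\rho^2:=E^2+\tfrac72k^2,\qquad \tau:=\sqrt{(\rho^2-4k^2)_+}\leqslant E.
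\]
If $\tau=0$ then $\rho\leqslant2k$, and if $\tau>0$ then $k^2<2E^2$ and
$\rho<3E$. Thus
\begin{equation}\label{eq_cost}
\rho^{n+2}e^\tau\epsilon^2\leqslant(2k)^{n+2}\epsilon^2+(3E)^{n+2}\epsilon.
\end{equation}
If $c\in H_0^1(\Omega)$, its zero extension has $H^1(\mathbb{R}^n)$ norm at most
$M_1$. By Plancherel's theorem and \eqref{eq_mode},
\begin{equation}\label{eq_split}
\|c\|_{L^2(\Omega)}^2\leqslant\int_{|\xi|\leqslant\rho}|\F[c]|^2\dd\xi
+\frac{M_1^2}{1+\rho^2}
\leqslant C\rho^{n+2}e^\tau\epsilon^2+\frac{M_1^2}{1+\rho^2}.
\end{equation}
With \eqref{eq_cost} this is \eqref{eq_zero}, which implies \eqref{eq_general}.
\end{proof}

\begin{rmk}\label{rem_tail}
The boundary condition is used only for the tail bound in \eqref{eq_split}, and
the same bound is used in \cite{ILX2020}. It is false for general
$c\in H^1(\Omega)$. For a nonzero constant $c$, a tail of order $\rho^{-2}$ would
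put the indicator function of $\Omega$ in $H^s(\mathbb{R}^n)$ for all $s<1$,
whereas this function is not even in $H^{1/2}(\mathbb{R}^n)$.
\end{rmk}

When $k\geqslant\sqrt2E$ we have $\tau=0$, and \eqref{eq_split} gives
$\|c\|_{L^2(\Omega)}^2\leqslant Ck^{n+2}\epsilon^2+M_1^2k^{-2}$. For fixed $M_1$
the two terms balance at $k\sim\epsilon^{-2/(n+4)}$, where the bound is of order
$\epsilon^{4/(n+4)}$. The corresponding H\"older rate in \cite{ILX2020} is
$\epsilon^{4/(n+6)}$.

\section{Increasing stability for potentials with nonzero boundary values}
\label{se_bdry}

We now prove \eqref{eq_general} for every $c\in H^1(\Omega)$. The bounds
\eqref{eq_exp}--\eqref{eq_cost} remain valid, and only a substitute for the tail
bound is needed. We would like to take $u_0v=\bar c$ in \eqref{eq_data}. So we
let $u_0$ be a plane wave, correct $\bar c/u_0$ to an exact solution, and average
over the direction of the wave. The average is computed by the classical
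Wronskian relation between Bessel and Hankel functions, which we verify below.

Let $B_r$ be the ball of radius $r$ about the origin, so that
$\Omega\subset B_{1/2}$. We use the outgoing fundamental solution
\[
G(x)=k^{n-2}G_1(kx),\qquad
G_1(x)=-\tfrac{\ii}{4}(2\pi|x|)^{1-n/2}H^{(1)}_{n/2-1}(|x|),
\]
see \cite[Chapter 9]{M2000}. It is radial and smooth away from $0$, both $G$ and
$\nabla G$ are locally integrable, and $(\Delta+k^2)G=\delta$. As
$G_1(x)=O(|x|^{(1-n)/2})$ at infinity, we have
\begin{equation}\label{eq_G}
\|G\|_{L^1(B_2)}=k^{-2}\|G_1\|_{L^1(B_{2k})}\leqslant Ck^{(n-3)/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_1} for $c\in H^1(\Omega)$]
Let $f=\nabla\bar c$ in $\Omega$ and $f=0$ elsewhere. For
$\omega\in\mathbb{S}^{n-1}$ define
\[
u_\omega=e^{\ii k\omega\cdot x},\qquad w=G*(\bar u_\omega f),\qquad
v_\omega=\bar u_\omega\bar c-(\nabla-\ii k\omega)\cdot w .
\]
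In $\Omega$ we have
$(\Delta+k^2)(\bar u_\omega\bar c)=(\nabla-\ii k\omega)\cdot(\bar u_\omega f)$,
and therefore $(\Delta+k^2)v_\omega=0$. Young's inequality and \eqref{eq_G} give
$\|w\|_{L^2(B_1)}\leqslant Ck^{(n-3)/2}M_1$. Since
$\Delta w=\bar u_\omega f-k^2w$, the interior $H^2$ estimate for the Laplacian
\cite[Theorem 8.8]{GT2001} and interpolation give
\[
\|w\|_{H^2(B_{1/2})}+k\|w\|_{H^1(B_{1/2})}
\leqslant C\big(\|\Delta w\|_{L^2(B_1)}+k^2\|w\|_{L^2(B_1)}\big)
\leqslant Ck^{(n+1)/2}M_1 .
\]
Hence $\|v_\omega\|_{H^1(\Omega)}\leqslant Ck^{(n+1)/2}M_1$. By \eqref{eq_data},
\eqref{eq_exp} and the trace theorem,
\begin{equation}\label{eq_test}
\Big|\int_\Omega c\,u_\omega v_\omega\dd x\Big|
\leqslant Ck^{(n+2)/2}\epsilon M_1 .
\end{equation}

Next we average over $\omega$. Since
$u_\omega(x)\bar u_\omega(y)=u_\omega(x-y)$,
\[
u_\omega v_\omega=\bar c-(u_\omega\nabla G-G\nabla u_\omega)*f
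\quad\text{in }\Omega,
\]
where the convolution of two vector fields includes their dot product. The mean
$J$ of $u_\omega$ over $\mathbb{S}^{n-1}$ is a smooth radial solution of
$(\Delta+k^2)J=0$ with $J(0)=1$. So the mean of $u_\omega v_\omega$ is
$\bar c-K*f$, where $K=J\nabla G-G\nabla J$ is a radial field with
\[
\operatorname{div}K=J\Delta G-G\Delta J=\delta .
\]
By Gauss's theorem $K(x)=x/(|\mathbb{S}^{n-1}||x|^n)$. This is the gradient of
the Newtonian kernel, whatever the value of $k$, and $|\F[K](\xi)|=1/|\xi|$.
Averaging \eqref{eq_test} and applying Parseval's identity, we obtain the
substitute for the tail bound:
\begin{equation}\label{eq_sub}
\|c\|_{L^2(\Omega)}^2\leqslant Ck^{(n+2)/2}\epsilon M_1
+(2\pi)^{-n}\int\frac{|\F[c](\xi)|\,|\F[f](-\xi)|}{|\xi|}\dd\xi .
\end{equation}

It remains to apply the same cutoff $\rho$ as before. On $|\xi|\leqslant1$ we
have $|\F[c]|\leqslant Ck\epsilon$ and $|\F[f]|\leqslant CM_1$, so this region
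only changes the constant in the first term of \eqref{eq_sub}. On $|\xi|>1$,
twice the integrand is at most
$\rho^2|\xi|^{-2}|\F[c](\xi)|^2+\rho^{-2}|\F[f](-\xi)|^2$, and by \eqref{eq_mode}
\[
\frac{\rho^2}{|\xi|^2}|\F[c](\xi)|^2\leqslant
\begin{cases}
C\rho^2(k^2+e^\tau)\epsilon^2, & 1<|\xi|\leqslant\rho,\\
|\F[c](\xi)|^2, & |\xi|>\rho .
\end{cases}
\]
Write $X=\|c\|_{L^2(\Omega)}^2$, so that $\|f\|_{L^2}^2\leqslant M_1^2-X$. Then
\eqref{eq_sub} and Plancherel's theorem give
\[
2X\leqslant Ck^{(n+2)/2}\epsilon M_1+C\rho^{n+2}(k^2+e^\tau)\epsilon^2
+X+\frac{M_1^2-X}{\rho^2}.
\]
We solve for $X$ and use $k\leqslant\rho$ together with
\[
Ck^{(n+2)/2}\epsilon M_1\leqslant
\frac{k^2M_1^2}{2(1+\rho^2)^2}+C'k^n\rho^4\epsilon^2,
\]
where $C'$ again depends only on $\Omega$. This gives
\[
X\leqslant C\rho^{n+4}\epsilon^2+C\rho^{n+2}e^\tau\epsilon^2
+\Big(\frac1{1+\rho^2}+\frac{k^2/2}{(1+\rho^2)^2}\Big)M_1^2 .
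\]
The bracket is at most $(1+\rho^2-k^2/2)^{-1}=(1+E^2+3k^2)^{-1}$. Now
\eqref{eq_general} follows from \eqref{eq_cost} and
$\rho^{n+4}\leqslant C(k^{n+4}+E^{n+4})$.
\end{proof}

\section{Conclusion}\label{se_con}

In the setting covered by the original proof, increasing stability for the
linearized problem follows from the pointwise bound \eqref{eq_mode} and one use
of Plancherel's theorem, with $k^{n+2}$ in place of $k^{n+4}$. An average over
plane waves removes the boundary condition on the potential and retains the
powers of $k$ and $E$ in \cite{ILX2020}, as well as the coefficient $1$ of the a
priori term. We have not considered attenuation, and we do not know whether
\eqref{eq_zero} also holds for nonzero boundary values.

\end{document}
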